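\documentclass[aip,amsmath,amssymb,reprint]{revtex4}
\usepackage{bm}
\newcommand{\vs}{\mathbf{v}_s}
\newcommand{\vn}{\mathbf{v}_n}
\newcommand{\V}{\mathbf{V}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title{Comment on the HVBK closure for superfluid helium-4: fully polarized vortex lines can violate it at any nonzero slip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We comment on the Hall-Vinen-Bekarevich-Khalatnikov (HVBK) closure $\kappa\mathcal L=|\nabla\times\vs|$, which Nemirovskii has criticized because real tangles are not fully polarized. We prove that full initial polarization does not save it. We use the local-induction filament model, coupled to both coarse-grained velocities. For any smooth periodic flow with nonzero slip $\vn-\vs$, we construct solutions that satisfy the closure initially, to any accuracy, and do not reconnect. Their slip decays as $\sech^2(t/t_*)$ and $\kappa\mathcal L$ grows to order $1/t_*$, where $t_*\to0$ in the limit of dense lines. The HVBK equations predict no change in this time. We also show that polarization persists while the slip is sufficiently small, and we find the optimal constant in the rate of its loss.
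\end{abstract}

\maketitle

In the Comment \cite{Comment} on the paper by S\'ykora et al.\ \cite{Sykora}, Nemirovskii objected to applying the Hall-Vinen-Bekarevich-Khalatnikov (HVBK) model to general three-dimensional flows. His reasons, developed in \cite{Nem2019}, are physical: a tangle contains unpolarized lines, and reconnections destroy vortex bundles. They leave open a natural defence, namely that the model is correct for dense lines which start fully polarized and do not reconnect. In this comment we prove that this defence fails for every smooth flow in which the two components move differently. The failure affects the velocities as well as the line density, and the velocity error is as large as the whole slip.

We use the filament model of Schwarz \cite{Schwarz}, from which the HVBK friction is obtained by averaging \cite{JMS}. Both components are incompressible, have constant densities $\rho_s,\rho_n>0$ with $\rho=\rho_s+\rho_n$, and fill a box of period $2\pi$. The coarse-grained velocities belong to the finite-dimensional space $\mathcal H$ of solenoidal fields with wave numbers $|\mathbf k|\le N$. The cutoff $N$ is arbitrary. We write $\Pi$ for the orthogonal projection on $\mathcal H$, $\|\cdot\|$ for the $L^2$ norm, and
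\[
\V=\vn-\vs,\qquad \mathbf j=\rho_s\vs+\rho_n\vn .
\]
The filaments are closed curves $\s(\xi,t)$ of circulation $\kappa$, where $\xi$ is arc length. Each moves with the local superfluid velocity $\vs+\beta\,\s'\times\s''$, corrected by mutual friction with coefficients $\alpha>0$ and $\alpha'$. Up to a tangential term, Schwarz's equation is
\begin{equation}
\dot\s=\mathbf U+\alpha\,\s'\times\V+\beta\left[\alpha\s''+(1-\alpha')\s'\times\s''\right],
\label{line}
\end{equation}
where $\mathbf U=\vs+\alpha'\V$. The velocities obey
\begin{align}
\partial_t\vs&=\Pi\Big[\kappa\oint\dot\s\times\s'\,\delta(\x-\s)\,d\xi\Big],\label{vs}\\
\partial_t\mathbf j&=\Pi\Big[\rho_s\kappa\oint(\vs\times\s'+\beta\s'')\,\delta(\x-\s)\,d\xi\Big]\nonumber\\
&\quad-\rho_n\Pi[(\vn\cdot\nabla)\vn]+\eta\nabla^2\vn ,\label{mom}
\end{align}
where the integrals run over all lines and $\eta\ge0$. Equation (\ref{vs}) is the phase-slip equation. It preserves the constraint $\nabla\times\vs=\Pi[\kappa\oint\s'\delta(\x-\s)d\xi]$, which we impose at $t=0$. Equation (\ref{mom}) is the sum of the two momentum equations, in which the friction cancels. The coefficient $\beta$ is $\kappa/4\pi$ times a large logarithm. By the dense limit we mean $\beta\to0$ with $\kappa=O(\beta)$.

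The HVBK closure replaces the line density $\mathcal L$ and the tangent by
\begin{equation}
\kappa\mathcal L=|\bm\omega|,\qquad \s'=\bm\omega/|\bm\omega|,\qquad\bm\omega=\nabla\times\vs .
\label{ansatz}
\end{equation}
This turns (\ref{line})--(\ref{mom}) into the HVBK equations truncated to $\mathcal H$. Their right-hand sides are bounded on bounded sets, uniformly in the dense limit. They therefore predict $\V(t)=\V(0)+O(t)$ and a bounded $\kappa\mathcal L$. The same is true if the friction is taken proportional to $|\bm\omega|\V$, as in \cite{Comment}. The filaments can behave quite differently.

\medskip
\noindent\textbf{Theorem 1.} \emph{Let $\vs^0,\vn^0\in\mathcal H$ be any fields with $\V^0=\vn^0-\vs^0\not\equiv0$. Fix $0<\gamma<1/2$, $T>0$ and $\varepsilon>0$, and put $t_*=\beta^\gamma$. For all sufficiently small $\beta$, Eqs.\ (\ref{line})--(\ref{mom}) have a smooth solution on $0\le t\le Tt_*$ in which no line touches itself or another line, and which has the following properties. Here $f$ is any function with $|f|\le1$ and $|\nabla f|\le1$.}

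\emph{(a) At $t=0$ the lines are fully polarized to accuracy $\varepsilon$. That is, $\|\vs-\vs^0\|+\|\vn-\vn^0\|\le\varepsilon$ and, with $\bm\omega^0=\nabla\times\vs^0$,}
\begin{equation}
\begin{split}
\Big|\kappa\oint f\,d\xi-\int f|\bm\omega^0|\,d\x\Big|&\le\varepsilon,\\
\Big|\kappa\oint f\s'\,d\xi-\int f\bm\omega^0\,d\x\Big|&\le\varepsilon .
\end{split}
\label{init}
\end{equation}

\emph{(b) For $0\le t\le Tt_*$,}
\begin{equation}
\big\|\V(t)-\V^0\sech^2(t/t_*)\big\|+\|\mathbf j(t)-\mathbf j^0\|\le\varepsilon .
\label{sech}
\end{equation}

\emph{(c) For $0\le t\le Tt_*$,}
\begin{equation}
\Big|t_*\kappa\oint f\,d\xi-\frac{2\rho_n}{\alpha\rho}\tanh\frac{t}{t_*}\int f\,d\x\Big|\le\varepsilon .
\label{dens}
\end{equation}

Since $T$ is arbitrary, both components reach the velocity $\mathbf j^0/\rho$ in a vanishing time. Meanwhile $\kappa\mathcal L$ diverges and becomes uniform in space, whatever the vorticity. The limiting laws do not contain $N$. For arbitrary smooth solenoidal data we may therefore apply the theorem to their projections, and let $N\to\infty$ and $\varepsilon\to0$ slowly as $\beta\to0$.

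The idea of the construction is the following. A small ring normal to $\V$ expands at the rate $\dot R=\alpha(|\V|-\beta/R)$ \cite{BDV}. Its length is proportional to $R$, but its impulse is proportional to $R^2$. Rings of negligible initial length can thus acquire a finite impulse very quickly. Suppose that $\V=a(t)\V^0$, so that $R\approx\alpha|\V^0|A$ with $\dot A=a$. If the number density of rings is proportional to $1/|\V^0|$, their impulse density is proportional to $A^2\V^0$. This field is solenoidal, so the pressure does not alter it. We get $\dot A=a=1-(A/t_*)^2$, which gives (\ref{sech}).

The difficulty is that a nonuniform flow deforms the lines. Short waves on them can grow at a rate of order $1/\beta$, and $t_*/\beta\to\infty$. We control these waves by an analytic norm with a shrinking radius, a standard device \cite{LO}.

\medskip
\noindent\textbf{Lemma.} \emph{Let $w=(w_1,w_2)$ be $2\pi$-periodic in $\varphi$, let $p=\partial_\varphi w$, and consider}
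\begin{equation}
\partial_\tau w=\mu(M+B)\,\partial_\varphi^2w-\nu w+Q_0+Q_2
\label{model}
\end{equation}
\emph{with $w=0$ at $\tau=0$. Here $\mu(\tau),\nu(\tau)\ge0$ are continuous, and $M=\alpha I+(1-\alpha')J$, where $J$ is the rotation by $\pi/2$. The functions $B,Q_0,Q_2$ of $(\tau,\varphi,w,p)$ are continuous, periodic in $\varphi$, and holomorphic for $|\mathrm{Im}\,\varphi|<2\sigma_0$ and $|w|,|p|<r$. In this domain they satisfy}
\begin{gather*}
|B|\le C_0(|w|+|p|),\qquad |Q_2|\le C_0(|w|+|p|)^2,\\
|Q_0|\le g(\tau).
\end{gather*}
\emph{There are $c,C>0$, depending only on $\alpha,\sigma_0,r,C_0$, such that if $(1+S)\int_0^Sg\,d\tau\le c$, then (\ref{model}) has a solution on $[0,S]$ whose Fourier coefficients obey}
\begin{equation}
\sum_k(1+|k|)e^{\sigma_0|k|/2}|w_k(\tau)|\le C\int_0^\tau g\,d\tau' .
\label{bound}
\end{equation}
\emph{If $Q_0$ depends holomorphically on a parameter $|\theta|<1$, with the same bound $g$, then $w$ is holomorphic in $\theta$.}

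\medskip
\noindent\emph{Proof.} For $\sigma\le\sigma_0$ put $|u|_\sigma=\sum e^{\sigma|k|}|u_k|$, which is an algebra norm, and $\|u\|_\sigma=|u|_\sigma+|\partial_\varphi u|_\sigma$. Let
\[
y=\|w\|_\sigma,\qquad y_1=\|\partial_\varphi w\|_\sigma,\qquad y_2=\|\partial_\varphi^2w\|_\sigma .
\]
The Cauchy-Schwarz inequality gives $y_1^2\le yy_2$. Expand $B,Q_0,Q_2$ in powers of $(w,p)$ and bound the coefficients by Cauchy's inequalities. For small $y$ this gives
\begin{gather*}
\|Q_0\|_\sigma\le C_1g(1+y_1),\qquad \|Q_2\|_\sigma\le C_1y(y+y_1),\\
|B|_\sigma\le Cy,\qquad |\partial_\varphi[B]|_\sigma\le C(y+y_1),
\end{gather*}
where $\partial_\varphi[B]$ is the total derivative. Since $|\partial_\varphi^2w|_\sigma\le\min(y_1,y_2)$, we also have $\|B\partial_\varphi^2w\|_\sigma\le C_1yy_2$, after increasing $C_1$. The Hermitian part of $M$ is $\alpha I$. Summing the equations for $|w_k|$, with $\sigma$ depending on $\tau$, we obtain
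\[
\begin{split}
\frac{dy}{d\tau}\le{}&\Big(\frac{d\sigma}{d\tau}+C_1g+C_1y\Big)y_1-\mu(\alpha-C_1y)y_2\\
&+C_1g+C_1y^2 .
\end{split}
\]
Let $G=\int_0^Sg$, and choose $d\sigma/d\tau=-C_1(g+2C_1G)$ with $\sigma(0)=\sigma_0$. For small $c$ we have $\sigma\ge\sigma_0/2$ on $[0,S]$. As long as $y\le2C_1G$, the first two terms are nonpositive, so $dy/d\tau\le C_1g+2C_1^2Gy$. For small $c$, Gronwall's inequality gives $y\le\frac32C_1\int_0^\tau g$. Hence the condition $y\le2C_1G$ is never violated.

The same estimate holds for every Fourier truncation of (\ref{model}). The truncated solutions are holomorphic in $\theta$ and equicontinuous in $\tau$. By the Arzel\`a-Ascoli and Montel theorems, a subsequence converges to the required solution. $\square$

\medskip
\noindent\emph{Proof of Theorem 1.} Steps 1 and 2 are carried out with an accuracy $\varepsilon'\ll\varepsilon$ and do not depend on $\beta$. All later constants may depend on these two steps and on the fixed parameters, but not on $\beta$ or $\kappa$. Put
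\[
t_1=\beta^{\gamma+1/2},\qquad \zeta=\beta^\gamma+\beta^{1/2-\gamma}.
\]
Then $t_*$, $\beta/t_1$, $t_1/t_*^2$ and $\kappa/t_*$ are all $O(\zeta)$.

\smallskip
\emph{Step 1. The polarized lines.} We use the known approximation of a solenoidal field by loops \cite{Smirnov,GHS}, adapted to the periodic box. Take $M_0$ equidistributed points and follow $d\x/du=\bm\omega^0(\x)$ from each of them for $0\le u\le u_0$. Give each trajectory the weight $q=(2\pi)^3/(M_0u_0)$. The flow preserves volume. Hence, as $M_0\to\infty$, the weighted sums of $\int f\,d\xi$ and $\int f\s'd\xi$ tend to $\int f|\bm\omega^0|$ and $\int f\bm\omega^0$, uniformly in $f$.

Close each trajectory by a shortest segment, which adds the weighted length $O(1/u_0)$. Since $\int\bm\omega^0=0$, the weighted sum of the winding vectors of these loops is small. Cancel it exactly by straight closed lines of weight $q$ parallel to the axes, whose weighted length is also small. Smoothing and a generic small perturbation then give finitely many disjoint, embedded, real-analytic loops $\bm\Gamma_i(\varphi)$, each parametrized with constant speed.

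Choose a vector $\mathbf b$ that is nowhere tangent to these loops. If $\mathbf b$ is short enough, the ribbons $\bm\Gamma_i(\varphi)+\theta\mathbf b$, $-1\le\theta\le1$, are embedded and disjoint. On each ribbon place $\lfloor q/\kappa\rfloor$ filaments, at distinct values $|\theta|\le1/2$. For small $\kappa$ they satisfy (\ref{init}) with accuracy $\varepsilon'$, and their total winding vector is zero. If $\bm\omega^0=0$, no such lines are needed.

\smallskip
\emph{Step 2. Avoiding the zeros of the slip.} We construct $\lambda>0$ and a smooth function $m\ge0$, vanishing where $|\V^0|\le\lambda$, such that
\begin{equation}
\Pi(m\V^0)=\V^0,\qquad\int|m-1|\,d\x\le\varepsilon' .
\label{m}
\end{equation}
Let $0\le\chi\le1$ be smooth, equal to $0$ where $|\V^0|\le\lambda$ and to $1$ where $|\V^0|\ge2\lambda$. As $\V^0$ is analytic and not identically zero, $\chi\to1$ almost everywhere when $\lambda\to0$. For $m=\chi(1+\V^0\cdot\mathbf u)$ with $\mathbf u\in\mathcal H$, the first condition in (\ref{m}) reads
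\[
\Pi[\chi\V^0(\V^0\cdot\mathbf u)]=\Pi[(1-\chi)\V^0].
\]
Both sides lie in the orthogonal complement of $\{\mathbf u\in\mathcal H:\V^0\cdot\mathbf u\equiv0\}$. On this complement the operator on the left converges to a positive definite one, with quadratic form $\int(\V^0\cdot\mathbf u)^2$. The right side is $O(\lambda)$. So there is a solution $\mathbf u=O(\lambda)$, and (\ref{m}) holds with $m\ge0$ for small $\lambda$.

\smallskip
\emph{Step 3. The rings.} Take a periodic cubic lattice of spacing $h$, where $C_*t_*\le h\le2C_*t_*$ and the constant $C_*$ is fixed in Step 6. Retain the nodes $\x_l$ at which $m>0$ and which are farther than $h$ from the ribbons. The last condition removes only $O(h^{-2})$ nodes. Write $\V^0(\x_l)=V_l\n_l$ with $|\n_l|=1$, so that $V_l\ge\lambda$. Define
\begin{gather*}
A(t)=t_1+t_*\tanh(t/t_*),\qquad R_l(t)=\alpha V_lA(t),\\
a=\dot A=\sech^2(t/t_*).
\end{gather*}
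On $[0,Tt_*]$, both $A$ and $R_l$ are comparable to $t_1+t$. At the node $\x_l$ place
\begin{equation}
K_l=\Big\lfloor\frac{\rho_n\,m(\x_l)\,h^3}{\pi\alpha^2\rho\,\kappa\,t_*^2\,V_l}\Big\rfloor
\label{K}
\end{equation}
circles of radius $R_l(0)$, positively oriented about $\n_l$. Their centres are $\x_l+\theta h\n_l/10$, with distinct $|\theta|\le1/2$.

We have $\kappa\sum K_l=O(t_*^{-2})$. The initial length of all rings, multiplied by $\kappa$, is therefore $O(t_1/t_*^2)=O(\zeta)$. Let $\vs(0)$ have the same mean as $\vs^0$ and the curl prescribed by the filaments. Set $\vn(0)=\vs(0)+\V^0$. Then (a) holds, and $\V(0)=\V^0$ exactly.

\smallskip
\emph{Step 4. The shapes of the lines.} Consider an analytic reference loop $\bm\Gamma$ of constant speed $\varrho$. Let $(\e_0,\e_1,\e_2)$ be an analytic, periodic, right-handed orthonormal frame along it, with $\e_0$ the tangent. For the loops of Step 1 we can take $\e_1$ along $\e_0\times\mathbf b$. A nearby curve is written as $\Z=\bm\Gamma+w_1\e_1+w_2\e_2$. Define
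\[
\mathcal P\mathbf y=\Big(\Big[\mathbf y-\frac{\mathbf y\cdot\e_0}{\Z_\varphi\cdot\e_0}\Z_\varphi\Big]\cdot\e_i\Big)_{i=1,2}.
\]
This map annihilates exactly the vectors tangent to $\Z$, and $\mathcal P\,\partial_t\Z=\partial_tw$. The tangent of $\Z$ is $\s'=\Z_\varphi/|\Z_\varphi|$, and its curvature vector equals $\Z_{\varphi\varphi}/|\Z_\varphi|^2$ up to a tangential term. Therefore
\begin{equation}
\mathcal P[\alpha\s''+(1-\alpha')\s'\times\s'']=\varrho^{-2}(M+B)\partial_\varphi^2w+B_0 .
\label{curv}
\end{equation}
Here $B$ and $B_0$ are bounded holomorphic functions of $(\varphi,w,p)$ in a fixed domain of the type used in the Lemma, and $B=0$ at $w=p=0$.

We write the ribbon lines as $\Z+\theta\mathbf b$, with $\bm\Gamma=\bm\Gamma_i$. For the rings we use the cylindrical basis $(\e_r,\e_\varphi,\n_l)$ and take $\bm\Gamma=\e_r$, $\e_1=\n_l$, $\e_2=\e_r$. A ring is then
\begin{equation}
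\s=\mathbf c_l(t)+\theta h\n_l/10+R_l(t)\Z ,
\label{ring}
\end{equation}
where $\dot{\mathbf c}_l=\mathbf U(\mathbf c_l,t)$ and $\mathbf c_l(0)=\x_l$.

For fixed $\beta$, Eqs.\ (\ref{line})--(\ref{mom}) are now a finite quasilinear parabolic system on the circle, coupled to ordinary differential equations. By the standard local theory \cite{Lunardi} it has a unique classical solution. This solution continues as long as the fields are bounded and each $w$ is small in $C^1$ and bounded in $C^3$. Put $E(t)=\|\V(t)-a(t)\V^0\|$, and work on the largest subinterval of $[0,Tt_*]$ starting at $0$ on which the solution exists and
\begin{equation}
E\le\zeta^{1/2},\qquad\|\mathbf j-\mathbf j(0)\|\le1 .
\label{boot}
\end{equation}
There the fields are bounded in $\mathcal H$. Being trigonometric polynomials, they are bounded with their derivatives in any fixed complex strip. We regard them as given and apply the Lemma for all complex $|\theta|<1$. By uniqueness, the resulting curves coincide with the actual filaments at the real values of $\theta$ chosen above.

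For a ribbon line, Eqs.\ (\ref{line}) and (\ref{curv}) give (\ref{model}) with $\tau=t$, $\mu=\beta/\varrho^2$, $\nu=0$, $Q_2=0$ and $g=O(1)$. Hence $w=O(t_*)$ in the norm (\ref{bound}).

For a ring, insert (\ref{ring}) into (\ref{line}) and use $\dot R_l=\alpha aV_l$. We find
\begin{equation}
\begin{split}
R_l\partial_tw={}&\frac{\beta}{R_l}\big[(M+B)\partial_\varphi^2w+B_0\big]+\dot R_l\,\mathcal P(\s'\times\n_l-\Z)\\
&+\mathcal P\big[\mathbf U(\s)-\mathbf U(\mathbf c_l)+\alpha\s'\times(\V(\s)-aV_l\n_l)\big].
\end{split}
\label{ringeq}
\end{equation}
Here $\Z=(1+w_2)\e_r+w_1\n_l$. To first order in $(w,p)$ we have $\s'=\e_\varphi+p_1\n_l+p_2\e_r$, and so $\s'\times\n_l=\e_r-p_2\e_\varphi$. Since $\mathcal P\e_\varphi$ is itself of first order,
\[
\mathcal P(\s'\times\n_l-\Z)=-w+O\big((|w|+|p|)^2\big).
\]
In particular, this term has no linear part in $p$, which would consume the radius of analyticity.

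In the whole complex domain, $\s$ and $\mathbf c_l$ lie within $O(t_*)$ of $\x_l$. The second line of (\ref{ringeq}) is therefore $O(E+t_*)$. Also $\beta/R_l=O(\zeta)$. With $d\tau=dt/R_l$, Eq.\ (\ref{ringeq}) takes the form (\ref{model}), with $\mu=\beta/R_l$, $\nu=\dot R_l$ and $g=C(E+\zeta)$. The range of $\tau$ is $S=O(\ln(1/\beta))$. By (\ref{boot}),
\[
(1+S)\int_0^Sg\,d\tau=O\big(\zeta^{1/2}\ln^2(1/\beta)\big)\to0,
\]
so the Lemma applies. Let $Y(t)$ be the supremum of the left side of (\ref{bound}) over all retained nodes and all $|\theta|<1$. Then
\begin{equation}
Y(t)\le C\int_0^t\frac{E(t')+\zeta}{t_1+t'}\,dt' .
\label{Y}
\end{equation}

\smallskip
\emph{Step 5. The back reaction.} Test (\ref{vs}) with $\bm\psi\in\mathcal H$, $\|\bm\psi\|=1$. The ribbon lines have bounded velocity, and $\kappa$ times their length is bounded. They contribute $O(t_*)$ to the change of $\int\vs\cdot\bm\psi$.

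For a ring, $\oint(\dot\s\times\s')\cdot\bm\psi\,d\xi$ is the time derivative of the flux of $\bm\psi$ through it, because $\bm\psi$ is solenoidal. By (\ref{ring}) this flux equals
\[
\pi R_l^2\,[\bm\psi(\x_l)\cdot\n_l+O(Y+t_*)].
\]
By (\ref{K}),
\[
\kappa K_l\pi R_l^2\n_l=\frac{\rho_n}{\rho}\frac{A^2}{t_*^2}\,h^3m(\x_l)\V^0(\x_l)+O(\kappa t_*^2).
\]
The sum over nodes is a Riemann sum for $\int m\V^0\cdot\bm\psi$, which equals $\int\V^0\cdot\bm\psi$ by (\ref{m}). Discretization and the removed nodes give an error $O(h)$, and rounding gives $O(\kappa/t_*)$. Since $A/t_*=\tanh(t/t_*)+O(\zeta)$, we obtain
\begin{equation}
\vs(t)-\vs(0)=\frac{\rho_n}{\rho}\V^0\tanh^2\frac t{t_*}+O\Big(\zeta+\frac{A^2}{t_*^2}Y\Big).
\label{dvs}
\end{equation}

Now test (\ref{mom}). For a ring, Stokes' theorem gives
\[
\oint(\vs\times\s')\cdot\bm\psi\,d\xi=\oint(\bm\psi\times\vs)\cdot d\s=O(t_*^2).
\]
These terms sum to $O(1)$, because $\kappa\sum K_l=O(t_*^{-2})$. After integration by parts, the tension term is $O(\beta\kappa\oint d\xi)=O(\beta/t_*)$. The remaining terms are bounded. Hence $\|\mathbf j(t)-\mathbf j(0)\|=O(t_*)$.

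As $\rho_n\V=\mathbf j-\rho\vs$, Eq.\ (\ref{dvs}) now gives
\[
E(t)\le C\zeta+C(t_1+t)^2t_*^{-2}\,Y(t).
\]
Substitution into (\ref{Y}) yields
\[
Y(t)\le C\zeta\ln\frac1\beta+C\int_0^t\frac{t_1+t'}{t_*^2}\,Y(t')\,dt' .
\]
The integral of the kernel is bounded on $[0,Tt_*]$. By Gronwall's inequality, $Y$ and $E$ are $O(\zeta\ln(1/\beta))$. For small $\beta$ this strictly improves (\ref{boot}), and (\ref{bound}) controls all derivatives of $w$. The solution therefore exists up to $Tt_*$, and (b) follows.

Each ring has length $2\pi R_l(1+O(Y))$. Using (\ref{K}) once more, we get
\[
t_*\kappa\oint f\,d\xi=\frac{2\rho_n}{\alpha\rho}\tanh\frac t{t_*}\int fm\,d\x+o(1).
\]
Together with (\ref{m}), this proves (c).

\smallskip
\emph{Step 6. Absence of contacts.} Cauchy's inequality bounds $\partial_\theta w$ for $|\theta|\le1/2$ by twice the supremum of $|w|$. Each ribbon thus undergoes a deformation that is small in $C^1$, so the ribbons remain embedded and disjoint.

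The displacements of the ribbons, the distances $|\mathbf c_l-\x_l|$ and the radii $R_l$ are at most $Ct_*$, where $C$ does not depend on $C_*$. Choose $C_*$ so that all of them are below $h/20$. The rings of the node $\x_l$ then stay within $h/4$ of it. They meet neither the ribbons nor the rings of other nodes.

Finally, at a given node the points (\ref{ring}) have polar angle $\varphi$ about a common axis. Their height along this axis is $\theta h/10+R_lw_1(\varphi,\theta)$, which increases strictly with $\theta$. So the rings are embedded and disjoint. $\square$

\medskip
Several objections can be anticipated. One might reply that Theorem 1 only calls for a separate equation for $\mathcal L$, as recommended in \cite{Comment,Nem2019}. However, the exponent $\gamma$ is free. Take $\gamma_1<\gamma_2$. The two solutions have the same initial velocities, vorticity and $\kappa\mathcal L$, up to $2\varepsilon$. At $t=T\beta^{\gamma_2}$ with $T$ large, the first has almost all of its slip and the second has almost none. No closure in these variables can reproduce both, if its solutions depend continuously on the data uniformly in the dense limit. The missing information is the number of rings, which the line density does not record.

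One might also object that the initial state is special. It is, and we claim nothing about typical tangles or about times after $Tt_*$. The theorem shows that (\ref{ansatz}) cannot be justified by assuming that the initial lines are well polarized. Further, the result concerns the model (\ref{line})--(\ref{mom}), with the dense limit taken before $N\to\infty$. This model omits the nonlocal Biot-Savart velocities below the coarse-graining scale, as does the usual derivation of the HVBK friction. These velocities need not be small inside our stacks of rings, and we have not treated the full Biot-Savart law. The stacking is used only in Step 6. If lines may cross, the estimates hold for rings centred anywhere in their lattice cells.

It is useful to compare the theorem with earlier work. Jou, Mongiov\`i and Sciacca \cite{JMS} identified total polarization, with a common curvature, as the condition under which the HVBK force is correct at a given instant. Theorem 1 shows that the dynamics can destroy polarization almost at once. Counterflow along a vortex array is known to amplify Kelvin waves \cite{GJO}, and simulations show that this produces a tangle \cite{TAB}. That linear instability needs a component of $\V$ along the lines, whereas Theorem 1 also covers planar flows with $\V\cdot\bm\omega=0$. The matching of the two velocities by growing vortices was seen in the pipe-flow simulations of Samuels \cite{Samuels}. On the mathematical side, Jayanti \cite{Jayanti} constructed local analytic solutions of the inviscid HVBK equations without tension, for nonvanishing vorticity. Theorem 1 shows that such solutions need not describe the filaments, even for a short time. We know of no earlier proof of this failure for general flows, or of the laws (\ref{sech}) and (\ref{dens}).

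In conclusion, we show that the ansatz does survive in three-dimensional flows while the slip is small. Let $\dd(\x,t)$ be a smooth unit field that evolves like the direction of a material line element,
\[
(\partial_t+\vs\cdot\nabla)\dd=\mathsf A\dd-(\dd\cdot\mathsf A\dd)\dd,\qquad\mathsf A\mathbf y=(\mathbf y\cdot\nabla)\vs .
\]
Following the method of Jerrard and Smets \cite{JS} for frictionless filaments, define
\[
\Lambda=\kappa\oint d\xi,\qquad\mathcal D=\kappa\oint(1-\dd\cdot\s')\,d\xi .
\]
Neither quantity increases when lines are rejoined at a point of contact or when a loop is removed. The next estimate is therefore unaffected by such events at isolated times.

\medskip
\noindent\textbf{Theorem 2.} \emph{Let closed filaments obey (\ref{line}) in any smooth fields $\vs,\V$. Then}
\begin{equation}
\begin{split}
\frac{d\mathcal D}{dt}\le{}&\Big(\frac{\alpha\|\V\|_\infty^2}{2\beta}+3\|\mathsf A\|_\infty\Big)\mathcal D\\
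&+C\big(\|\V\|_{C^1}+\beta\big)\Lambda ,
\end{split}
\label{defect}
\end{equation}
\emph{where $C$ depends only on $\alpha$, $\alpha'$ and $\|\nabla\dd\|_\infty$. The factor $1/2$ cannot be reduced.}

\medskip
\noindent\emph{Proof.} Write (\ref{line}) as $\dot\s=\vs+\mathbf z$. Differentiation and integration by parts show that $d\mathcal D/dt$ is $\kappa$ times the line integral of
\[
\begin{split}
&(\s'-\dd)\cdot\mathsf A(\s'-\dd)-(\dd\cdot\mathsf A\dd)(1-\dd\cdot\s')\\
&\quad-\s'\cdot(\mathbf z\cdot\nabla)\dd+\mathbf z\cdot(\s'\cdot\nabla)\dd-\mathbf z\cdot\s''.
\end{split}
\]
Since $|\s'-\dd|^2=2(1-\dd\cdot\s')$, the first line contributes at most $3\|\mathsf A\|_\infty\mathcal D$. The next two terms are bounded by $C(|\V|+\beta|\s''|)$. The last term is
\[
(\alpha\V\times\dd-\alpha'\V)\cdot\s''+\alpha\V\cdot[(\s'-\dd)\times\s'']-\alpha\beta|\s''|^2 .
\]
Its first part contributes at most $C\|\V\|_{C^1}\Lambda$ after integration by parts. The remaining terms containing $\s''$ are at most
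\[
\begin{split}
&(\alpha|\V||\s'-\dd|+C\beta)|\s''|-\alpha\beta|\s''|^2\\
&\quad\le\frac{\alpha|\V|^2}{4\beta}|\s'-\dd|^2+C(|\V|+\beta).
\end{split}
\]
This proves (\ref{defect}).

For optimality we use the Kelvin wave of \cite{GJO}. Take $\vs=0$, $\dd=\e_z$ and a uniform $\V=V\e_z$. A right-handed helix about the $z$ axis, of radius $R$ and wave number $k$, remains a helix. With $\tan\vartheta=kR$, Eq.\ (\ref{line}) gives
\[
\dot R=\alpha\sin\vartheta\,(V-\beta k\cos\vartheta).
\]
The quantity $\mathcal D$ is proportional to $\sec\vartheta-1$. For $\beta=V/(2k)$ we find
\[
\frac{d\ln\mathcal D}{dt}=\frac{\alpha V^2}{4\beta}\cos\vartheta\,(1+\cos\vartheta)(2-\cos\vartheta).
\]
Letting first $k\to\infty$ and then $\vartheta\to0$ excludes any factor smaller than $1/2$. $\square$

\medskip
The same calculation with $\dd$ replaced by zero gives
\[
\frac{d\Lambda}{dt}\le\Big(\frac{\alpha\|\V\|_\infty^2}{4\beta}+\|\nabla\mathbf U\|_\infty\Big)\Lambda .
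\]
Suppose that, on a fixed time interval, $\vs$ is bounded in $C^2$ and $\|\V\|_{C^1}=O(\beta^{1/2})$. Then $\nabla\dd$ stays bounded, and Gronwall's inequality yields
\[
\mathcal D(t)\le C\big[\mathcal D(0)+\beta^{1/2}\Lambda(0)\big].
\]
Divide the box into cells of side $\Delta$ with centres $\x_c$. In each cell,
\[
1-\dd(\x_c)\cdot\s'\le2(1-\dd\cdot\s')+C\Delta^2 .
\]
The sum over cells of $\kappa\int d\xi-|\kappa\int\s'd\xi|$ is therefore at most $2\mathcal D+C\Delta^2\Lambda$. Thus initially polarized lines continue to satisfy (\ref{ansatz}), in any geometry and despite reconnections, as long as the slip is $O(\beta^{1/2})$. At any fixed nonzero slip, Theorem 1 shows that they need not. The intermediate range is not settled here.

\end{document}
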